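\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{url}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[An entropy proof of uniqueness under non-uniform specification]{An entropy proof of uniqueness of the equilibrium state under non-uniform specification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In \cite{pavlov}, Pavlov extended Bowen's theorem on uniqueness and full support of the equilibrium state to expansive systems in which the specification gaps $f(n)$ and the partial sum variations $g(n)$ are unbounded but sublogarithmic. We give a short proof of his results, for both non-uniform specification and non-uniform transitivity. It needs no estimate on partition functions beyond the definition of pressure, and it obtains uniqueness and full support from a single entropy computation.

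The same computation shows that when $f(n)/\ln n\to0$, it is enough to assume $\liminf g(n)/\ln n<1$. The constant $1$ is optimal, which answers a question from \cite{pavlov}.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Every continuous potential $\phi$ on an expansive system $(X,T)$ has an equilibrium state. To conclude that there is only one, one usually assumes that orbit segments can be glued together, and that the partial sums of $\phi$ vary little between nearby orbit segments. The model for such results is the following.

\begin{theorem}[\cite{bowen}]\label{bowenthm}
On an expansive system with specification, each potential with the Bowen property has exactly one equilibrium state, and this measure has full support.
\end{theorem}

Here the gap $f(n)$ needed to glue segments of length $n$ and the variation $g(n)$ of the $n$th partial sum are both bounded. Pavlov showed that they may grow, provided that they do so more slowly than $\ln n$. In the next three statements, $(X,T)$ is expansive with expansivity constant $\delta$, the potential $\phi$ has partial sum variation bounds $g(n)$, and all hypotheses are at scale $\delta$. The terms are defined in Section~\ref{defs}.

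\begin{theorem}[\cite{pavlov}, Theorem 1.2]\label{mainthm}
Suppose that $(X,T)$ has non-uniform specification with gap bounds $f(n)$, and that $\liminf_{n\to\infty}\frac{f(n)+g(n)}{\ln n}=0$. Then $\phi$ has exactly one equilibrium state, and it has full support.
\end{theorem}

\begin{theorem}[\cite{pavlov}, Theorem 1.3]\label{mainthm2}
The same conclusion holds if $(X,T)$ has non-uniform transitivity with gap bounds $f(n)$, and $\lim_{n\to\infty}\frac{f(n)+g(n)}{\ln n}=0$.
\end{theorem}

Our purpose is to give a simpler proof of these two theorems. With no extra work, it yields the following statement, which contains both. We write $P$ for the pressure of $\phi$ and $\|\cdot\|$ for the supremum norm.

\begin{theorem}\label{sharpthm}
Let $C=4+2\|\phi-P\|$. Then $\phi$ has exactly one equilibrium state, and it has full support, under either of the following hypotheses.
\begin{enumerate}
\item[(a)] $(X,T)$ has non-uniform specification with gap bounds $f(n)$, and
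\[
\liminf_{n\to\infty}\frac{Cf(n)+g(n)}{\ln n}<1.
\]
\item[(b)] $(X,T)$ has non-uniform transitivity with gap bounds $f(n)$, and
\[
\lim_{n\to\infty}\frac{f(n)}{\ln n}=0,\qquad \liminf_{n\to\infty}\frac{g(n)}{\ln n}<1.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Remark 1.13 of \cite{pavlov} asks for the critical value of $g(n)/\ln n$ on full shifts, and places it between $1/6$ and $1$. Theorem~\ref{sharpthm} and Example~\ref{hofex} show that it is $1$. For an earlier criterion of logarithmic type on full shifts, proved by a different method, see Berbee \cite{berbee}. The constant $C$ cannot be chosen independently of the system, by the examples in \cite{KOR} and \cite{pavlovspec}.
\end{remark}

The proof in \cite{pavlov} works with weighted counts of separated sets. It first establishes upper bounds on the partition function, one for each gluing property (Theorems 4.3 and 4.5 there). From these it derives lower bounds for separated subsets of sets of large measure (Theorem 4.7 and Corollary 4.8), using a comparison of separated sets at different scales. The maximal ergodic theorem and two gluing constructions, one for uniqueness and one for the support, then contradict the upper bounds. Wang and Wu \cite{WW} have since developed this approach for flows with non-uniform structure.

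We need neither the upper bounds, the lower bounds, nor the comparison of separated sets. Normalize $P=0$. An orbit segment drawn from an equilibrium state has entropy plus expected partial sum at least $0$. If its \emph{length} is also drawn at random from $(n/2,n]$, this quantity is at least $\ln(n/2)$. Now glue $k$ such segments, drawn alternately from two different ergodic equilibrium states. Each junction costs $g(n)+O(f(n)+1)$. Little else is lost, because Birkhoff's theorem lets us locate most of the junctions from the glued orbit alone. What remains is a positive multiple of $k$, and letting $k\to\infty$ contradicts $P=0$. If an equilibrium state misses a neighborhood of a point $p$, the same argument applies, with the junctions marked by visits to that neighborhood.

\begin{remark}
Several ingredients have earlier sources. The idea of joining segments of two equilibrium states at a variable position, and of using ergodic averages to prevent long overlaps, is Pavlov's \cite{pavlovspec,pavlov}. So is the idea of applying transitivity by repeated doubling. Climenhaga \cite{blog} proved uniqueness for subshifts with specification by concatenating words from two measures of maximal entropy, and splicing measures to gain entropy is a familiar technique; see \cite{quas}. Weighing the entropy $\ln n$ of a junction against its energy is the argument of Landau and Thouless \cite{thouless} for one-dimensional spin systems, made rigorous by Simon and Sokal \cite{SS}. What we add is the use of many junctions at random positions, together with a bound on the information lost in gluing. This bound, a form of Fano's inequality, replaces all of the partition function estimates.
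\end{remark}

Section~\ref{defs} fixes terminology and lists the textbook facts that we use. Section~\ref{scales} reduces both gluing properties to a bound on average gaps. Section~\ref{proofs} contains the entropy argument, and Section~\ref{examples} shows that the constant $1$ is optimal.

\section{Definitions}\label{defs}

\begin{definition}
Let $T$ be a homeomorphism of a compact metric space $(X,d)$. The system $(X,T)$ is \textbf{expansive}, with \textbf{expansivity constant} $\delta>0$, if $d(T^ix,T^iy)\le\delta$ for all $i\in\mathbb Z$ implies $x=y$.
\end{definition}

We fix such a system and a continuous \textbf{potential} $\phi:X\to\mathbb R$, and write
\[
S_m\phi(x)=\sum_{i=0}^{m-1}\phi(T^ix),\qquad d_m(x,y)=\max_{0\le i<m}d(T^ix,T^iy).
\]

\begin{definition}\label{presdef}
A set is \textbf{$(m,\eta)$-separated} if its distinct points are at $d_m$-distance greater than $\eta$. Let $Z_m(\eta)$ be the supremum of $\sum_{x\in E}e^{S_m\phi(x)}$ over all such sets $E$. The \textbf{pressure} of $\phi$ is
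\[
P=\sup_{\eta>0}\ \limsup_{m\to\infty}\frac1m\ln Z_m(\eta).
\]
An \textbf{equilibrium state} is an invariant Borel probability measure $\mu$ with $h(\mu)+\int\phi\,d\mu=P$, where $h(\mu)$ is the entropy of $\mu$ under $T$.
\end{definition}

An $(m,\eta)$-separated set which is maximal under inclusion is finite, and every point of $X$ is within $d_m$-distance $\eta$ of it. We write $H$ for the Shannon entropy of a finite partition or of a finite-valued random variable. Besides Birkhoff's theorem and the elementary properties of $H$, we use three standard facts.

\begin{enumerate}
\item[(F1)] $P$ is finite, and the equilibrium states form a nonempty compact convex set whose extreme points are ergodic (\cite{walters}, Theorems 8.2, 9.10 and 9.13). So if there is more than one equilibrium state, there are two distinct ergodic ones.
\item[(F2)] If the elements of a finite Borel partition $\alpha$ have $d_m$-diameter at most $\delta$, then $H_\mu(\alpha)\ge m\,h(\mu)$ for every invariant $\mu$. Indeed, by expansivity $\alpha$ is a generator for $T^m$, so $m\,h(\mu)=h_\mu(T^m,\alpha)\le H_\mu(\alpha)$ (\cite{walters}, Theorems 4.13 and 5.25).
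\item[(F3)] If a random variable $W$ takes values in a finite set $\mathcal W$, and $a:\mathcal W\to\mathbb R$, then $H(W)+\E\,a(W)\le\ln\sum_{v\in\mathcal W}e^{a(v)}$ (\cite{walters}, Lemma 9.9).
\end{enumerate}

The remaining definitions are those of \cite{pavlov}, at scale $\delta$.

\begin{definition}
The potential $\phi$ has \textbf{partial sum variation bounds} $g(n)$ if $|S_m\phi(x)-S_m\phi(y)|\le g(n)$ whenever $m\le n$ and $d_m(x,y)<\delta$.
\end{definition}

Replacing $g(n)$ by $\inf_{n'\ge n}g(n')$, we may assume that $g$ is nondecreasing.

\begin{definition}
The \textbf{segment} $(x,m)$, of length $m\ge1$, is the list of points $x,Tx,\dots,T^{m-1}x$. A point $z$ \textbf{$\eta$-shadows} the segments $(x_1,m_1),\dots,(x_k,m_k)$ with integer \textbf{gaps} $t_1,\dots,t_{k-1}\ge0$ if
\[
d_{m_i}(T^{s_i}z,x_i)<\eta\quad\text{for }1\le i\le k,\qquad\text{where } s_i=\sum_{j<i}(m_j+t_j).
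\]
\end{definition}

\begin{definition}
Let $f$ be a nondecreasing function with nonnegative integer values. The system has \textbf{non-uniform specification with gap bounds $f(n)$} if any segments $(x_1,m_1),\dots,(x_k,m_k)$ can be $\delta$-shadowed with any prescribed gaps $t_i\ge\max(f(m_i),f(m_{i+1}))$. It has \textbf{non-uniform transitivity with gap bounds $f(n)$} if, for each $n$, any two segments of length $n$ can be $\delta$-shadowed with some gap $t\le f(n)$.
\end{definition}

Non-uniform transitivity also applies to two segments of length at most $n$, since we can extend the first backward and the second forward.

\section{Mean gaps and changes of scale}\label{scales}

The gluing hypotheses enter the proof only through the following quantity.

\begin{definition}
The \textbf{mean gap} $F_\eta(n)$ is the least $F\in[0,\infty]$ such that, for every $r\ge1$, any $2^r$ segments of length at most $n$ can be $\eta$-shadowed with gaps whose sum is at most $2^rF$.
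\end{definition}

To pass from scale $\delta$ to scale $\eta$ we use the usual device of adding margins. Write $x\sim_My$ if $d(T^ix,T^iy)<\delta$ for all $|i|\le M$. Given $\eta>0$, expansivity and compactness provide $N\ge1$ such that
\begin{equation}\label{margin}
x\sim_Ny\ \Longrightarrow\ d(x,y)<\min(\eta,\delta/2).
\end{equation}
To \textbf{widen} $(x,m)$ by $M$ is to replace it by $(T^{-M}x,m+2M)$. If $z$ $\delta$-shadows the widened segments with gaps $t_i$, then $T^Mz$ follows the original segments with gaps $t_i+2M$, and each of their points is $\sim_M$ to the corresponding point of the orbit of $z$.

\begin{lemma}\label{speclem}
Non-uniform specification with gap bounds $f(n)$ implies that $F_\eta(n)\le f(n+2N)+2N$ for all $n$.
\end{lemma}

\begin{proof}
Widen the segments by $N$, shadow them with all gaps equal to $f(n+2N)$, and apply \eqref{margin}.
\end{proof}

The next lemma is not needed for Theorem~\ref{mainthm}. Its chaining step is the one familiar from the construction of adapted metrics for expansive maps, as in \cite{fathi}.

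\begin{lemma}\label{translem}
Non-uniform transitivity with gap bounds $f(n)=o(\ln n)$ implies that $F_\eta(n)=o(\ln n)$ for every $\eta>0$.
\end{lemma}

\begin{proof}
Let $0<\epsilon\le1$, and let $n\ge4N$ be so large that $f(m)\le\epsilon\ln m$ for all $m\ge n$. We merge $2^r$ given segments of length at most $n$ in $r$ rounds. In round $j$, group the current segments into consecutive pairs, widen them by $(j+1)N$, and $\delta$-shadow each widened pair by transitivity. Replace each pair by the resulting single segment, with its two outer margins removed.

By induction, the lengths after round $j$ are at most $6^jn$: the two widened segments and the gap between them each have length at most $2\cdot6^{j-1}n$. Round $j$ therefore creates $2^{r-j}$ gaps, each at most $\epsilon\ln(6^jn)+2(j+1)N$. The sum of all the gaps is at most
\[
2^r\sum_{j\ge1}2^{-j}\bigl(\epsilon\ln(6^jn)+2(j+1)N\bigr)=2^r(\epsilon\ln n+2\epsilon\ln6+6N).
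\]

It remains to check that the final segment $\eta$-shadows the given ones. By \eqref{margin} and the triangle inequality,
\[
x\sim_{(j+1)N}y\ \text{ and }\ y\sim_{(j+1)N}z\ \Longrightarrow\ x\sim_{jN}z.
\]
Let $y_0$ be a point of a given segment, and let $y_j$ be the corresponding point after round $j$. Then $y_{j-1}\sim_{(j+1)N}y_j$, so downward induction gives $y_{j-1}\sim_{jN}y_r$ for $j=r,\dots,1$. In particular $y_0\sim_Ny_r$, and hence $d(y_0,y_r)<\eta$.
\end{proof}

\section{Proofs of Theorems~\ref{mainthm}, \ref{mainthm2} and \ref{sharpthm}}\label{proofs}

All three theorems follow from the next one, in which $C=4+2\|\phi-P\|$ as before.

\begin{theorem}\label{keythm}
If $\phi$ has more than one equilibrium state, or has one without full support, then for some $\eta>0$,
\[
\liminf_{n\to\infty}\frac{CF_\eta(n)+g(n)}{\ln n}\ge1.
\]
\end{theorem}

\begin{proof}
Subtracting a constant from $\phi$, we assume that $P=0$. By (F1), we are in one of two cases. In each we choose equilibrium states $\mu,\nu$, a point $p$, and a scale $0<\eta\le\delta/8$. Then, given $\epsilon>0$, we choose an integer $L\ge1$ and a notion of \emph{regular} segment such that, for $\lambda\in\{\mu,\nu\}$ and every $m$,
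\begin{equation}\label{regular}
\lambda\{x:(x,m)\text{ is not $\lambda$-regular}\}\le\epsilon.
\end{equation}

\emph{Case I: there are ergodic equilibrium states $\mu\ne\nu$.} Take a continuous $\psi$ with $\int\psi\,d\mu=0$ and $\int\psi\,d\nu=4$. Choose $\eta$ so that $d(x,y)<6\eta$ implies $|\psi(x)-\psi(y)|<1$, and let $p$ be any point. Call $(x,m)$ $\lambda$-regular if, whenever $L\le j\le m$, the averages of $\psi$ over its first $j$ points and over its last $j$ points are within $1$ of $\int\psi\,d\lambda$. Birkhoff's theorem for $T$ and $T^{-1}$, together with the invariance of $\lambda$, gives \eqref{regular} for a large $L$ independent of $m$.

\emph{Case II: some equilibrium state $\mu$ does not have full support.} Put $\nu=\mu$ and $L=1$. Choose $p$ and $\eta$ with $d(p,\supp\mu)\ge8\eta$. Call $(x,m)$ $\mu$-regular if $x\in\supp\mu$.

\medskip
\noindent\textbf{Step 1: a random orbit.}
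For each $m$, fix a maximal $(m,4\eta)$-separated set $E_m$, a Borel map $\pi_m:X\to E_m$ with $d_m(x,\pi_mx)\le4\eta$, and a maximal $(m,\eta)$-separated set $D_m$. Fix $n$ with $F_\eta(n)<\infty$, let $k$ be a power of $2$, and put $G=k(2F_\eta(n)+1)$.

Let $\mu_i=\mu$ for odd $i$ and $\mu_i=\nu$ for even $i$. For $1\le i\le k$, draw a point $x_i$ with law $\mu_i$ and a length $m_i$ uniform among the integers in $(n/2,n]$, all independently. Put
\[
u_i=\pi_{m_i}x_i,\qquad \xi=(m_1,u_1,\dots,m_k,u_k).
\]
The fibers of $\pi_m$ have $d_m$-diameter at most $8\eta\le\delta$. So (F2) gives $H(m_i,u_i)\ge\ln(n/2)+\E[m_i]\,h(\mu_i)$. Also $\E\,S_{m_i}\phi(x_i)=\E[m_i]\int\phi\,d\mu_i=-\E[m_i]\,h(\mu_i)$, because $\mu_i$ is an equilibrium state. By independence,
\begin{equation}\label{gain}
H(\xi)+\E\sum_{i=1}^kS_{m_i}\phi(x_i)\ \ge\ k\ln(n/2).
\end{equation}

For each of the finitely many values of $\xi$, fix a point $z$ which $\eta$-shadows the $2k$ segments
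\[
(u_1,m_1),\ (p,1),\ (u_2,m_2),\ (p,1),\ \dots,\ (u_k,m_k),\ (p,1)
\]
with gaps summing to at most $2kF_\eta(n)$. Let $s_i$ be the time at which $z$ begins to follow $u_i$, and let $\ell=s_{k+1}$ be the total length of the segments and gaps. Put $\tau_i=s_{i+1}-s_i-m_i$ and $\tau=(\tau_1,\dots,\tau_k)$, so that $\tau_i\ge1$ and $\sum_i\tau_i\le G$. Finally, fix $w\in D_\ell$ with $d_\ell(w,z)\le\eta$, and put $W=(\ell,w)$. For each $i$ we have
\begin{gather}
d_{m_i}(T^{s_i}w,u_i)<2\eta,\qquad d_{m_i}(T^{s_i}w,x_i)<6\eta,\label{close}\\
d(T^tw,p)<2\eta\quad\text{for some }t\in[s_i+m_i,\ s_i+m_i+\tau_i).\label{marker}
\end{gather}
Since $6\eta<\delta$, it follows from \eqref{close} that
\begin{equation}\label{energy}
S_\ell\phi(w)\ \ge\ \sum_{i=1}^kS_{m_i}\phi(x_i)-kg(n)-G\|\phi\|.
\end{equation}

\medskip
\noindent\textbf{Step 2: recovering $\xi$ from the orbit.}
Call an index $i<k$ \emph{good} if $(x_i,m_i)$ is $\mu_i$-regular and $(x_{i+1},m_{i+1})$ is $\mu_{i+1}$-regular. Let $B$ be the set of all other indices in $\{1,\dots,k\}$. By \eqref{regular}, $\E|B|\le2\epsilon k+1$.

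We claim that if $W,\tau,B$ and $m_1,\dots,m_{i-1}$ are given and $i\notin B$, then $m_i$ has at most $L+\tau_i$ possible values. These data determine $s=s_i$. If the claim fails, there are two outcomes with these data, the first with $m_i=m$ and the second with $m_i=m'$, such that $j:=m'-m-\tau_i\ge L$.

In Case I, consider the $j$ points $T^tw$ with $s+m+\tau_i\le t<s+m'$. In the first outcome they are $6\eta$-close to the first $j$ points of $(x_{i+1},m_{i+1})$; note that $j<n/2<m_{i+1}$. In the second they are $6\eta$-close to the last $j$ points of $(x_i,m_i)$. By regularity, the average of $\psi$ over them is at distance less than $2$ from both $0$ and $4$, which is impossible.

In Case II, the first outcome and \eqref{marker} give a time $t\in[s,s+m')$ with $d(T^tw,p)<2\eta$. The second outcome and \eqref{close} give $d(T^tw,\supp\mu)<6\eta$. This contradicts the choice of $p$, and the claim is proved.

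For $i\in B$ there are at most $n$ possible values of $m_i$. Once $w$, $\tau$ and all the lengths are known, \eqref{close} determines each $u_i$, because $E_{m_i}$ is $(m_i,4\eta)$-separated. So, given $(W,\tau,B)$, the number of possible values of $\xi$ is at most
\[
n^{|B|}\prod_{i=1}^k(L+\tau_i)\ \le\ n^{|B|}L^ke^G.
\]
The set $B$ has at most $2^k$ possible values. The sequence $\tau$ has at most $2^G$, since it is determined by its set of partial sums. Therefore
\begin{equation}\label{loss}
\begin{split}
H(\xi)&\le H(W)+H(\tau)+H(B)+H(\xi\mid W,\tau,B)\\
&\le H(W)+2G+k\ln(2L)+(2\epsilon k+1)\ln n.
\end{split}
\end{equation}

\medskip
\noindent\textbf{Step 3: comparison with the pressure.}
Keep $n$ fixed and let $k\to\infty$. Since $\ell\le kn+G=O(k)$ and $P=0$, (F3) and Definition~\ref{presdef} give
\begin{equation}\label{pressure}
H(W)+\E\,S_\ell\phi(w)\ \le\ \ln\sum_{1\le m\le kn+G}Z_m(\eta)\ \le\ o(k).
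\end{equation}
Combining \eqref{gain}, \eqref{energy}, \eqref{loss} and \eqref{pressure}, we obtain
\[
k\ln(n/2)\le kg(n)+(2+\|\phi\|)G+k\ln(2L)+2\epsilon k\ln n+o(k).
\]
Dividing by $k$ and passing to the limit gives
\[
(1-2\epsilon)\ln n\ \le\ g(n)+CF_\eta(n)+C/2+\ln(4L).
\]
This holds for every $n$, trivially so if $F_\eta(n)=\infty$. Since $L$ does not depend on $n$, the lower limit in the statement is at least $1-2\epsilon$. Since $\eta$ does not depend on $\epsilon$, it is at least $1$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{mainthm}, \ref{mainthm2} and \ref{sharpthm}]
Fix any $\eta>0$. Under hypothesis (a) of Theorem~\ref{sharpthm}, Lemma~\ref{speclem} gives
\[
CF_\eta(n-2N)+g(n-2N)\le Cf(n)+g(n)+2CN\qquad(n>2N).
\]
Under hypothesis (b), Lemma~\ref{translem} gives $F_\eta(n)=o(\ln n)$. In both cases $\liminf_{n\to\infty}(CF_\eta(n)+g(n))/\ln n<1$. By (F1) and Theorem~\ref{keythm}, there is exactly one equilibrium state, and it has full support. This proves Theorem~\ref{sharpthm}. The hypothesis of Theorem~\ref{mainthm} implies (a), and that of Theorem~\ref{mainthm2} implies (b).
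\end{proof}

\section{Examples}\label{examples}

The constant $1$ in Theorem~\ref{sharpthm} cannot be increased. This is shown by the double Hofbauer potentials \cite{hofbauer,CL}, as noted in \cite{pavlov}. We include the short verification.

\begin{example}\label{hofex}
Let $(X,T)$ be the full shift on $\{0,1\}$, with a metric and an expansivity constant for which $d(x,y)<\delta$ means $x(0)=y(0)$. We may take $f=0$. Given $\gamma>1$, put $a_0=1$ and $a_j=cj^{-\gamma}$ for $j\ge1$, where $0<c\le2^{-\gamma}$ is so small that $A=\sum_{j\ge1}a_j<1$. Then $a_ja_s\le a_{j+s}\le a_s$ for all $j,s\ge0$. Let $R=R(x)$ be the length of the initial constant run of $x(0)x(1)\cdots$. Define a continuous potential by $\phi(x)=\ln(a_R/a_{R-1})$, with $\phi(x)=0$ when $R=\infty$.

Split the word $x(0)\cdots x(n-1)$ into maximal constant runs. A run of length $j$ other than the last contributes exactly $\ln a_j$ to $S_n\phi(x)$. If the last run has length $j$ and continues in $x$ for exactly $s$ more symbols, it contributes $\ln(a_{j+s}/a_s)$, or $0$ if $s=\infty$. This contribution lies in $[\ln a_n,0]$, so $\phi$ has partial sum variation bounds $g(n)=\gamma\ln n-\ln c$.

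Moreover, the sum over all cylinders of length $n$ of the supremum of $e^{S_n\phi}$ is at most $2n\sum_{r\ge0}A^r$. Hence $P\le0$, and the point masses at the two fixed points are both equilibrium states.
\end{example}

\begin{thebibliography}{99}

\bibitem{berbee} H. Berbee, \emph{Uniqueness of Gibbs measures and absorption probabilities}, Ann. Probab. \textbf{17} (1989), 1416--1431.

\bibitem{bowen} R. Bowen, \emph{Some systems with unique equilibrium states}, Math. Systems Theory \textbf{8} (1974/75), 193--202.

\bibitem{CL} L. Cioletti and A. O. Lopes, \emph{Phase transitions in one-dimensional translation invariant systems: a Ruelle operator approach}, J. Stat. Phys. \textbf{159} (2015), 1424--1455.

\bibitem{blog} V. Climenhaga, \emph{Unique MMEs with specification -- an alternate proof}, blog post, June 12, 2015, \url{https://vaughnclimenhaga.wordpress.com/2015/06/12/unique-mmes-with-specification-an-alternate-proof/}.

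\bibitem{fathi} A. Fathi, \emph{Expansiveness, hyperbolicity and Hausdorff dimension}, Comm. Math. Phys. \textbf{126} (1989), 249--262.

\bibitem{hofbauer} F. Hofbauer, \emph{Examples for the nonuniqueness of the equilibrium state}, Trans. Amer. Math. Soc. \textbf{228} (1977), 223--241.

\bibitem{KOR} D. Kwietniak, P. Oprocha and M. Rams, \emph{On entropy of dynamical systems with almost specification}, Israel J. Math. \textbf{213} (2016), 475--503.

\bibitem{pavlovspec} R. Pavlov, \emph{On intrinsic ergodicity and weakenings of the specification property}, Adv. Math. \textbf{295} (2016), 250--270.

\bibitem{pavlov} R. Pavlov, \emph{On non-uniform specification and uniqueness of the equilibrium state in expansive systems}, arXiv:1702.02870. Published as \emph{On controlled specification and uniqueness of the equilibrium state in expansive systems}, Nonlinearity \textbf{32} (2019), 2441--2466. Statement numbers refer to the arXiv version.

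\bibitem{quas} A. Quas, \emph{Coupling and splicing}, lecture notes, \url{https://web.uvic.ca/~aquas/CoupleSplice.pdf}.

\bibitem{SS} B. Simon and A. D. Sokal, \emph{Rigorous entropy-energy arguments}, J. Stat. Phys. \textbf{25} (1981), 679--694.

\bibitem{thouless} D. J. Thouless, \emph{Long-range order in one-dimensional Ising systems}, Phys. Rev. \textbf{187} (1969), 732--733.

\bibitem{walters} P. Walters, \emph{An Introduction to Ergodic Theory}, Graduate Texts in Mathematics 79, Springer, 1982.

\bibitem{WW} T. Wang and W. Wu, \emph{Thermodynamic formalism for non-uniform systems with controlled specification and entropy expansiveness}, arXiv:2504.12706.

\end{thebibliography}

\end{document}
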